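\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Bu}{\bm u}
\newcommand{\Bn}{\bm n}
\newcommand{\Br}{\bm r}
\newcommand{\Be}{\bm e}
\newcommand{\Gth}{\theta}
\newcommand{\Gk}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the sharp Korn inequalities\\ for shells of nonzero Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harutyunyan proved that the Korn constant of a shell of thickness $h$, held at its edge, is of order $h$ when the Gaussian curvature is positive and of order $h^{4/3}$ when it is negative. We give a short, self-contained proof of this theorem, of the accompanying Korn second inequality, and of their sharpness. The passage from the mid-surface to the three-dimensional shell, previously made with harmonic functions or with a Korn or rigidity estimate on small cells, is reduced to an integration by parts against one explicit test function. The proof also dispenses with the original assumption that a positively curved shell is short.
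\end{abstract}

\section{Introduction}
\label{sec:1}

A thin elastic body can undergo large local rotations at a small cost in strain. For a plate $\Omega$ of thickness $h$ this is quantified by the estimate of Friesecke, James and M\"uller \cite{FJM1,FJM2}: \textit{for each $\Bu\in H^1(\Omega,\mathbb R^3)$ there is a rotation $\bm R$ with}
\[
\|\nabla\Bu-\bm R\|^2\leq \frac{C}{h^2}\,\|\mathrm{dist}(\nabla\Bu,SO(3))\|^2 .
\]
In linear elasticity the corresponding statement is Korn's first inequality
\begin{equation}
\label{1.1}
K(\Omega,V)\,\|\nabla\Bu\|^2\leq\|e(\Bu)\|^2,\qquad e(\Bu)=\tfrac12(\nabla\Bu+\nabla\Bu^T),
\end{equation}
for $\Bu$ in a space $V$ fixed by the boundary conditions. The rate at which the best constant $K(\Omega,V)$ tends to zero with $h$ enters the buckling theory of Grabovsky and Truskinovsky \cite{GT}, and curvature changes this rate. Grabovsky and Harutyunyan found the rate $h^{3/2}$ for shells with exactly one vanishing principal curvature \cite{GH1,GH2}. Harutyunyan \cite{H1} then obtained $h^{4/3}$ for negative Gaussian curvature, and $h$ for short shells of positive Gaussian curvature. Our purpose is to give a simpler proof of the results of \cite{H1}.

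Let us recall how they have been proved so far. The argument of \cite{H1} has two parts. A Korn--Poincar\'e inequality bounds the tangential displacement by the strain. An interpolation inequality, of a kind introduced in \cite{GH1}, bounds the gradient by the strain and the normal displacement. The second part is the harder one. It requires a harmonic projection in the manner of Kondratiev and Oleinik \cite{KO}, a separate estimate for harmonic functions on thin rectangles, and a comparison of $\nabla\Bu$ with two simplified gradients. The interpolation inequality was later freed from boundary conditions \cite{H2,H3}, by adding to the harmonic projection the classical Korn inequality on small cells. It was made nonlinear in \cite{H4}, using the rigidity estimate of \cite{FJM1}. Yao \cite{Y1,Y2} removed the need for a single principal chart and, for clamped shells of positive curvature, the shortness assumption. His interpolation inequality again rests on harmonic functions. Recently Chen and Yao \cite{CY} proved a nonlinear estimate with exponent $4/3$ for clamped minimal or ruled surfaces of negative curvature. They approximate the gradient by a smooth field, using geometric rigidity, and then apply a Hodge decomposition and interpolate between $H^{-1}$ and $H^2$. Several of these works go beyond the setting of \cite{H1}, to which we keep here.

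We retain the two-part plan of \cite{H1}, but use neither harmonic functions nor any known Korn or rigidity inequality. The main point is Lemma~\ref{lem:5.1}. On a thin rectangle, the interpolation inequality would follow from an integration by parts if the tangential displacement vanished on the boundary. We make it vanish by subtracting rescaled copies of itself. Stretching a function by a factor of two in the normal direction divides the $L^2$ norm of its normal derivative by $\sqrt2$, and this gain lets us absorb the error. Rescaled copies also appear in Nitsche's proof of Korn's inequality \cite{Ni}, where they define an extension; here they define a test function. We have not found this argument in the literature.

The other ingredients are adaptations of known ideas. For negative curvature the Korn--Poincar\'e inequality is the weighted energy estimate of \cite{H1}, in a shorter form. For positive curvature we apply Carleman's method \cite{Ca} to the same two equations, which takes one expansion of squares and works for shells of any length. Unique continuation was used on elliptic membranes by Ciarlet and Lods \cite{CL}. The treatment of the in-plane block of the gradient and the final deduction of the exponents follow \cite{H1}. Our Ans\"atze are versions of those in \cite{TS,H1}, concentrated near a single curve so that no eikonal equation has to be solved.

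\section{Preliminaries}
\label{sec:2}

Let the mid-surface $S$ have a $C^3$ parametrization $\Br(\Gth,z)$, $(\Gth,z)\in[0,\omega]\times[1,1+l]$, whose coordinate curves are orthogonal lines of curvature. Put $A_\Gth=|\Br_{,\Gth}|$ and $A_z=|\Br_{,z}|$, where a comma denotes differentiation. Let $\Bn$ be the unit normal, $\Gk_\Gth,\Gk_z$ the principal curvatures, and $K_G=\Gk_\Gth\Gk_z$. As in \cite{H1}, we assume throughout that
\begin{equation}
\label{2.1}
0<a\leq A_i\leq A,\quad |\nabla A_i|\leq B,\quad 0<k\leq|\Gk_i|\leq K,\quad|\nabla\Gk_i|\leq K_1\qquad(i=\Gth,z).
\end{equation}
The shell $\Omega$ consists of the points $\Br(\Gth,z)+t\Bn(\Gth,z)$ with $(t,\Gth,z)$ in the box
\[
D=(-h/2,h/2)\times(0,\omega)\times(1,1+l).
\]
We fix any $h_0\leq1$ with $h_0K<2$ and let $0<h<h_0$. This only ensures that the coordinates do not degenerate; no other smallness of $h$ is used in the lower bounds. Constants $C,c>0$ may depend on $h_0,\omega,l$ and the bounds (\ref{2.1}), but never on $h$ or $\Bu$. Set
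\[
H_i=A_i(1+t\Gk_i),\qquad b_i=A_i\Gk_i,\qquad \alpha=\frac{H_\Gth}{H_z},\qquad\beta=\frac{b_\Gth}{b_z}.
\]
These functions are bounded, bounded away from zero, and Lipschitz, uniformly in $h$. Note that $\alpha>0$ and that $\beta$ has the sign of $K_G$. The volume element is $H_\Gth H_z\,dt\,d\Gth\,dz$, so we may, and do, take integrals and $L^2$ norms over $D$ with respect to $dt\,d\Gth\,dz$.

Write $\Bu=w\Bn+p\,\Be_\Gth+q\,\Be_z$, where $\Be_i=\Br_{,i}/A_i$. In the frame $(\Bn,\Be_\Gth,\Be_z)$ the gradient is given by the standard formula
\begin{equation}
\label{2.2}
\nabla\Bu=
\begin{bmatrix}
w_{,t}&\dfrac{w_{,\Gth}-b_\Gth p}{H_\Gth}&\dfrac{w_{,z}-b_zq}{H_z}\\[2.5ex]
p_{,t}&\dfrac{p_{,\Gth}+b_\Gth w+\mu q}{H_\Gth}&\dfrac{p_{,z}-\nu q}{H_z}\\[2.5ex]
q_{,t}&\dfrac{q_{,\Gth}-\mu p}{H_\Gth}&\dfrac{q_{,z}+b_zw+\nu p}{H_z}
\end{bmatrix},
\qquad \mu=\frac{A_{\Gth,z}}{A_z},\quad\nu=\frac{A_{z,\Gth}}{A_\Gth}.
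\end{equation}
Up to positive factors and bounded multiples of $p$ and $q$, the six entries of $e(\Bu)$ are therefore
\[
\begin{aligned}
E_1&=w_{,t},&\qquad E_2&=w_{,\Gth}+H_\Gth p_{,t},&\qquad E_3&=w_{,z}+H_zq_{,t},\\
E_4&=p_{,\Gth}+b_\Gth w,& E_5&=q_{,z}+b_zw,& E_6&=\alpha p_{,z}+q_{,\Gth}.
\end{aligned}
\]
That is, $E=(E_1,\dots,E_6)$ satisfies the pointwise bounds
\begin{equation}
\label{2.3}
|E|\leq C(|e(\Bu)|+|p|+|q|),\qquad |e(\Bu)|\leq C(|E|+|p|+|q|).
\end{equation}

We shall also use the identity
\begin{equation}
\label{2.4}
\int_R f_{,x}\,g_{,y}=\int_R f_{,y}\,g_{,x}
\end{equation}
for $f,g\in H^1(R)$, where $R$ is a rectangle. It holds if $g\in H^1_0(R)$, by approximating $g$ with test functions. It also holds if each of $f,g$ has equal traces on opposite sides of $R$, by Parseval's formula.

\section{Main results}
\label{sec:3}

The boundary conditions are those of \cite{H1}:
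\[
V=\{\Bu:\ w,p,q\in H^1(D),\ \ p=q=0\text{ at }z=1\text{ and }z=1+l,\ \ (p,q)|_{\Gth=0}=(p,q)|_{\Gth=\omega}\}.
\]
In particular $V$ contains the fields whose tangential part vanishes on the whole edge of the shell. Nothing is imposed on $w$, and the coefficients $A_i,\Gk_i$ need not be periodic.

\begin{theorem}[Korn's second inequality]
\label{th:3.1}
For either sign of $K_G$, all $h\in(0,h_0)$ and all $\Bu\in V$,
\begin{equation}
\label{3.1}
\|\nabla\Bu\|^2\leq C\left(\frac{\|w\|\,\|e(\Bu)\|}{h}+\|w\|^2+\|e(\Bu)\|^2\right).
\end{equation}
\end{theorem}

\begin{remark}[Uniform Korn--Poincar\'e inequality]
\rm If $w$ also vanishes on one of the faces $t=\pm h/2$, then $\|w\|\leq h\|w_{,t}\|\leq h\|e(\Bu)\|$. Hence (\ref{3.1}) and (\ref{4.1}) below give $\|\Bu\|_{H^1(\Omega)}\leq C\|e(\Bu)\|$. This is the inequality of Lewicka--M\"uller type \cite{LM} noted in \cite{H1}.
\end{remark}

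\begin{theorem}[Korn's first inequality]
\label{th:3.2}
Let $l>0$ be arbitrary. Put $\tau=1$ if $K_G>0$, and $\tau=4/3$ if $K_G<0$. Then for all $h\in(0,h_0)$ and all $\Bu\in V$,
\begin{equation}
\label{3.2}
\|\nabla\Bu\|^2\leq\frac{C}{h^\tau}\,\|e(\Bu)\|^2.
\end{equation}
\end{theorem}

\begin{theorem}[Existence of Ans\"atze]
\label{th:3.3}
For either sign of $K_G$ and all small $h$ there is a nonzero $\Bu=\Bu^h\in V$ such that
\[
\|\nabla\Bu\|^2\geq\frac{c}{h^\tau}\|e(\Bu)\|^2,\qquad
\|\nabla\Bu\|^2\geq c\,\frac{\|w\|\,\|e(\Bu)\|}{h},\qquad
\|w\|^2+\|e(\Bu)\|^2=o(\|\nabla\Bu\|^2)
\]
as $h\to0$. Thus the powers of $h$ in (\ref{3.1}) and (\ref{3.2}) are optimal.
\end{theorem}

\section{The Korn--Poincar\'e inequality}
\label{sec:4}

\begin{lemma}
\label{lem:4.1}
Let $\Bu\in V$ and $\eps=\|e(\Bu)\|$. Then
\begin{equation}
\label{4.1}
\|p\|+\|q\|+\|E\|\leq C\eps.
\end{equation}
Moreover,
\begin{equation}
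\label{4.2}
\|w\|^2\leq C\eps\|\nabla\Bu\|\quad\text{if }K_G<0,\qquad\qquad\|w\|\leq C\eps\quad\text{if }K_G>0.
\end{equation}
\end{lemma}

\begin{proof}
Eliminating $w$ from $E_4$ and $E_5$ leaves the two expressions
\[
F=E_6=\alpha p_{,z}+q_{,\Gth},\qquad G=\beta E_5-E_4=\beta q_{,z}-p_{,\Gth}.
\]
For a large parameter $\lambda$ let $\phi(z)=e^{\lambda z}/\lambda$, so that $\phi'\geq\lambda$ and $\phi''=\lambda\phi'$ for $z\geq1$. Until $\lambda$ is fixed, constants do not depend on it. Put $\rho=e^{\phi}$, $P=\rho p$ and $Q=\rho q$. Then $P,Q$ satisfy the same boundary conditions as $p,q$, and
\begin{equation}
\label{4.3}
\rho F=\alpha P_{,z}+(Q_{,\Gth}-\alpha\phi'P),\qquad\rho G=\beta Q_{,z}-(P_{,\Gth}+\beta\phi'Q).
\end{equation}
We claim that for all large $\lambda$,
\begin{equation}
\label{4.4}
\lambda(\|P\|^2+\|Q\|^2)\leq C(\|\rho F\|^2+\|\rho G\|^2).
\end{equation}

\textbf{The case $K_G<0$.} Multiply the equations (\ref{4.3}) by $-P$ and $Q$, add, and integrate by parts in $z$. The term $(PQ)_{,\Gth}$ integrates to zero. Since $\beta<0$, for large $\lambda$ we get
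\[
\int\rho\,(QG-PF)=\int\Big(\alpha\phi'+\frac{\alpha_{,z}}2\Big)P^2+\Big(|\beta|\phi'-\frac{\beta_{,z}}2\Big)Q^2\geq c\lambda(\|P\|^2+\|Q\|^2).
\]
The Cauchy--Schwarz inequality gives (\ref{4.4}), even with $\lambda^2$ on the left.

\textbf{The case $K_G>0$.} Now $\beta>0$. Square the equations (\ref{4.3}) and discard the squares of the two parentheses:
\[
\frac{(\rho F)^2}{\alpha}+\frac{(\rho G)^2}{\beta}\geq\alpha P_{,z}^2+\beta Q_{,z}^2+2(P_{,z}Q_{,\Gth}-P_{,\Gth}Q_{,z})-\alpha\phi'(P^2)_{,z}-\beta\phi'(Q^2)_{,z}.
\]
The Jacobian integrates to zero by (\ref{2.4}). Hence
\begin{equation}
\label{4.5}
\int\beta Q_{,z}^2+(\alpha\phi')_{,z}P^2+(\beta\phi')_{,z}Q^2\leq C(\|\rho F\|^2+\|\rho G\|^2).
\end{equation}
For large $\lambda$ we have $(\alpha\phi')_{,z}=(\lambda\alpha+\alpha_{,z})\phi'\geq c\lambda$, and likewise for $\beta$. This proves (\ref{4.4}).

\textbf{Conclusion.} By (\ref{2.3}), the right side of (\ref{4.4}) is at most $C(\|\rho\,e(\Bu)\|^2+\|P\|^2+\|Q\|^2)$. Fix $\lambda$ so large that the last two terms are absorbed on the left. Then $1\leq\rho\leq C$, so $\|p\|+\|q\|\leq C\eps$, and (\ref{4.1}) follows from (\ref{2.3}).

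It remains to estimate $w$, using $b_zw=E_5-q_{,z}$. If $K_G>0$, then (\ref{4.5}) and (\ref{4.1}) give $\|Q_{,z}\|\leq C\eps$. Hence $\|q_{,z}\|\leq C\eps$ and $\|w\|\leq C\eps$. If $K_G<0$, then, since $b_z$ has one sign,
\[
c\|w\|^2\leq\Big|\int b_zw^2\Big|=\Big|\int wE_5+w_{,z}\,q\Big|\leq C\eps(\|w\|+\|w_{,z}\|).
\]
Here $\|w_{,z}\|\leq C(\|\nabla\Bu\|+\eps)$ by (\ref{2.2}) and (\ref{4.1}). As $\eps\leq\|\nabla\Bu\|$, we obtain $\|w\|^2\leq C\eps\|\nabla\Bu\|$.
\end{proof}

\section{Ansatz-free lower bounds}
\label{sec:5}

The following lemma is the only estimate on thin domains that we need. In its statement and proof, norms and inner products are those of $L^2(R)$.

\begin{lemma}
\label{lem:5.1}
Let $R=(0,h)\times(0,L)$, with coordinates $(t,y)$. There is an absolute constant $C$ such that all $w,v\in H^1(R)$ satisfy
\begin{equation}
\label{5.1}
\|w_{,y}\|^2+\|v_{,t}\|^2\leq10\,\|w_{,y}+v_{,t}\|^2+C\Big(\|w_{,t}\|+\frac{\|w\|}{h}\Big)\Big(\|v_{,y}\|+\frac{\|v\|}{L}\Big).
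\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: The ends $y=0,L$.} Extend $v_1=(1-y/L)v$ by zero to $y>L$, and $v_2=(y/L)v$ by zero to $y<0$. The function
\[
f(t,y)=v(t,y)-v_1(t,100y)-v_2(t,100y-99L)
\]
lies in $H^1(R)$ and vanishes at $y=0$ and $y=L$. The two subtracted terms have disjoint supports, so a change of variables gives
\begin{equation}
\label{5.2}
\|v_{,t}-f_{,t}\|\leq\tfrac1{10}\|v_{,t}\|,\qquad\|f_{,y}\|\leq C\big(\|v_{,y}\|+\|v\|/L\big).
\end{equation}

\textbf{Step 2: The faces $t=0,h$.} Stretch each half of $R$ onto $R$ by setting
\[
f^-(t,y)=f\Big(\frac t2,y\Big),\qquad f^+(t,y)=f\Big(\frac{t+h}2,y\Big).
\]
Then
\begin{equation}
\label{5.3}
\|f^-_{,t}\|^2+\|f^+_{,t}\|^2=\tfrac12\|f_{,t}\|^2,\qquad\|f^-_{,y}\|^2+\|f^+_{,y}\|^2=2\|f_{,y}\|^2.
\end{equation}
Our test function is
\[
\psi=f-\Big(1-\frac th\Big)f^--\frac th\,f^+\in H^1_0(R).
\]
Differentiating it in $t$ we find
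\[
v_{,t}=\psi_{,t}+\frac{f^+-f^-}{h}+\eta,\qquad\text{where}\quad\eta=(v_{,t}-f_{,t})+\Big(1-\frac th\Big)f^-_{,t}+\frac th\,f^+_{,t}.
\]
By (\ref{5.2}), (\ref{5.3}) and the convexity of the square,
\[
\|\eta\|\leq\Big(\frac1{10}+\frac1{\sqrt2}\cdot\frac{11}{10}\Big)\|v_{,t}\|\leq\frac9{10}\|v_{,t}\|.
\]

\textbf{Step 3: Integration by parts.} Since $\psi\in H^1_0(R)$ and $f^\pm$ vanish at $y=0,L$, identity (\ref{2.4}) and an integration by parts in $y$ give
\[
(w_{,y},v_{,t})=(w_{,t},\psi_{,y})-\frac1h(w,f^+_{,y}-f^-_{,y})+(w_{,y},\eta).
\]
By (\ref{5.3}), the norms of $\psi_{,y}$ and $f^\pm_{,y}$ are at most $C\|f_{,y}\|$. Therefore
\[
2|(w_{,y},v_{,t})|\leq\frac9{10}\big(\|w_{,y}\|^2+\|v_{,t}\|^2\big)+C\Big(\|w_{,t}\|+\frac{\|w\|}h\Big)\|f_{,y}\|.
\]
Expanding $\|w_{,y}+v_{,t}\|^2$ and using (\ref{5.2}), we obtain (\ref{5.1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.1}]
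Let $\eps=\|e(\Bu)\|$. By (\ref{4.1}), the norms of $p$, $q$ and all the $E_j$, including $E_1=w_{,t}$, are at most $C\eps$. In view of (\ref{2.2}), it suffices to bound the remaining first derivatives of $w,p,q$.

\textbf{The block $\Gth z$.} The definitions of $E_4$ and $E_5$ give $\|p_{,\Gth}\|+\|q_{,z}\|\leq C(\eps+\|w\|)$. By (\ref{2.4}),
\[
\int\alpha p_{,z}^2+\frac{q_{,\Gth}^2}{\alpha}=\int\frac{E_6^2}{\alpha}-2\int p_{,\Gth}\,q_{,z}\leq C(\eps^2+\|w\|^2).
\]

\textbf{The block $t\Gth$.} Let $\overline g$ denote the mean of a function $g$ over $t$. Then $\|g-\overline g\|\leq\|g\|$ and $\|g-\overline g\|\leq h\|g_{,t}\|$. Put $v=H_\Gth p-\overline{H_\Gth p}$. We have
\[
w_{,\Gth}+v_{,t}=E_2+b_\Gth p,\qquad(H_\Gth p)_{,\Gth}=(H_\Gth E_4+H_{\Gth,\Gth}\,p)-H_\Gth b_\Gth w.
\]
Subtract the mean in the second identity. Apply the first bound on $g-\overline g$ to the parenthesis, and the second bound to $H_\Gth b_\Gth w$. This gives
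\[
\|v\|+\|w_{,\Gth}+v_{,t}\|\leq C\eps,\qquad\|v_{,\Gth}\|\leq C\eps+h\|(H_\Gth b_\Gth w)_{,t}\|\leq C(\eps+h\|w\|).
\]
Now apply Lemma~\ref{lem:5.1}, with $y=\Gth$ and $t$ shifted by $h/2$, on almost every section $z=\mathrm{const}$. Integrating in $z$ and using the Cauchy--Schwarz inequality, we get
\[
\|w_{,\Gth}\|^2\leq C\eps^2+C\Big(\eps+\frac{\|w\|}h\Big)(\eps+h\|w\|)\leq C\Big(\frac{\|w\|\,\eps}{h}+\|w\|^2+\eps^2\Big).
\]
The same bound holds for $p_{,t}=(E_2-w_{,\Gth})/H_\Gth$.

\textbf{The block $tz$.} The preceding paragraph, with $z,q,E_3,E_5$ in place of $\Gth,p,E_2,E_4$ and with sections $\Gth=\mathrm{const}$, bounds $w_{,z}$ and $q_{,t}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3.2}]
Insert (\ref{4.2}) into (\ref{3.1}). If $K_G>0$, this is (\ref{3.2}). If $K_G<0$, then $\eps\leq\|\nabla\Bu\|$ and Young's inequality give
\[
\|\nabla\Bu\|^2\leq C\Big(\frac{\eps^{3/2}\|\nabla\Bu\|^{1/2}}{h}+\eps\|\nabla\Bu\|\Big)\leq\frac12\|\nabla\Bu\|^2+\frac{C\eps^2}{h^{4/3}}.\qedhere
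\]
\end{proof}

\begin{remark}
\rm If $v$ vanishes at $y=0,L$, or if $w$ and $v$ are both periodic in $y$, one can take $f=v$ in Lemma~\ref{lem:5.1}. Step~1 and the term $\|v\|/L$ then disappear. In particular, the constants in (\ref{3.1}) and (\ref{3.2}) do not depend on $\omega$ when $w$ and the coefficients are periodic in $\Gth$.
\end{remark}

\section{The Ans\"atze}
\label{sec:6}

We now prove Theorem~\ref{th:3.3}. Constants in this section may also depend on the choices of $\gamma$ and $\Phi$.

Let $J\subset(1,1+l)$ be a compact interval, and let $\gamma\colon J\to(0,\omega)$ have a Lipschitz derivative. Fix a nonzero smooth function $\Phi(s,z)$ with compact support in the interior of $[-1,1]\times J$. Below, $\Phi$ and its derivatives are evaluated at $s=N(\Gth-\gamma(z))$, where $N=N(h)\to\infty$. Put
\begin{equation}
\label{6.1}
w=\Phi_{,s},\qquad p=p_0-\frac{t\,w_{,\Gth}}{A_\Gth},\qquad q=q_0-\frac{t\,w_{,z}}{A_z}.
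\end{equation}
The functions $p_0,q_0$ of $(\Gth,z)$ will be supported where $\Phi$ is, of size $O(1/N)$, and with first derivatives $O(1)$. For large $N$ the field $\Bu$ vanishes near the edge of the shell, so $\Bu\in V$. Its support has volume at most $Cm^2$, where $m=(h/N)^{1/2}$. A change of variables gives
\begin{equation}
\label{6.2}
\|w\|\leq Cm,\qquad\|\nabla\Bu\|\geq\|p_{,t}\|\geq c\|w_{,\Gth}\|\geq cNm.
\end{equation}

The first derivatives of $w$ are $O(N)$ and its second derivatives are $O(N^2)$. Thus $E_1=0$, $|E_2|+|E_3|\leq ChN$, and the terms of (\ref{6.1}) containing $t$ contribute $O(hN^2)$ to $E_4,E_5,E_6$. Also $\alpha=\alpha_0+O(h)$, where $\alpha_0=A_\Gth/A_z$. Hence, by (\ref{2.3}),
\begin{equation}
\label{6.3}
|e(\Bu)|\leq C\Big(|p_{0,\Gth}+b_\Gth w|+|q_{0,z}+b_zw|+|\alpha_0p_{0,z}+q_{0,\Gth}|+\frac1N+hN^2\Big).
\end{equation}

\textbf{The case $K_G<0$.} Let $\gamma$ be a local solution, through the centre of the parameter rectangle, of the ordinary differential equation
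\[
\gamma'(z)=\sqrt{-\frac{b_z}{\alpha_0b_\Gth}}\;(\gamma(z),z).
\]
The right side is Lipschitz, so $\gamma$ exists and $\gamma'$ is Lipschitz. Its graph is an asymptotic line of $S$. Take
\[
N=h^{-1/3},\qquad p_0=-\frac{b_\Gth\Phi}{N},\qquad q_0=-\frac{\alpha_0b_\Gth\gamma'\,\Phi}{N}.
\]
Up to errors $O(1/N)$,
\[
p_{0,\Gth}+b_\Gth w=0,\qquad\alpha_0p_{0,z}+q_{0,\Gth}=0,\qquad q_{0,z}+b_zw=(\alpha_0b_\Gth\gamma'^2+b_z)\,w.
\]
The last coefficient is Lipschitz and vanishes at $\Gth=\gamma(z)$, so it too is $O(1/N)$ on the support of $w$. Since $1/N=hN^2$, (\ref{6.3}) gives $|e(\Bu)|\leq ChN^2$.

\textbf{The case $K_G>0$.} Take $\gamma\equiv\omega/2$, $p_0=q_0=0$ and $N=h^{-1/2}$. Then (\ref{6.3}) gives $|e(\Bu)|\leq C=ChN^2$.

In both cases $\|e(\Bu)\|\leq ChN^2m\leq Cm$ and $(hN)^2=h^\tau$. Together with (\ref{6.2}) this yields
\[
\|e(\Bu)\|^2\leq Ch^\tau\|\nabla\Bu\|^2,\qquad\frac{\|w\|\,\|e(\Bu)\|}h\leq C\|\nabla\Bu\|^2,\qquad\|w\|^2+\|e(\Bu)\|^2\leq\frac{C}{N^2}\|\nabla\Bu\|^2,
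\]
which proves Theorem~\ref{th:3.3}.\qed

\end{document}
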